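\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R^N}
\newcommand{\D}{\mathcal D^{1,p}(\mathbb R^N)}
\newcommand{\intR}{\int_{\mathbb R^N}}
\newcommand{\n}{\nabla}

\begin{document}

\title[A short proof of radial symmetry]{A short proof of radial symmetry for the critical $p$-Laplace equation with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliva, Sciunzi and Vaira proved that every positive solution $u\in\D$ of
$$-\Delta_p u-\frac{\gamma}{|x|^p}u^{p-1}=u^{p^*-1},$$
with $1<p<N$ and $0<\gamma<\left(\frac{N-p}{p}\right)^p$, is radial and radially decreasing. We obtain their theorem by testing the equation with an explicit rearrangement of $u$. The proof needs no asymptotic estimates, no comparison principles and no moving planes.
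\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note concerns the problem
\begin{equation}\label{pb}
\left\{\begin{aligned}
&-\Delta_p u-\frac{\gamma}{|x|^p}u^{p-1}=u^{p^*-1}\qquad&\mbox{in }\R,\\
&u>0&\mbox{in }\R,\\
&u\in\D,
\end{aligned}\right.
\end{equation}
in which $1<p<N$, $p^*:=\frac{Np}{N-p}$ and $0\le\gamma<\gamma_p:=\left(\frac{N-p}{p}\right)^p$. As usual, $\Delta_pu={\rm div}(|\n u|^{p-2}\n u)$, and $\D$ is obtained by completing $C_c^\infty(\R)$ in the norm $\|\n u\|_p$.

\medskip

For $\gamma=0$ the solutions are the Aubin--Talenti functions. This is due to Caffarelli, Gidas and Spruck \cite{CGS} when $p=2$, and to Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{V} and Sciunzi \cite{S} when $p\ne2$. For $\gamma>0$ and $p=2$ the solutions were found by Terracini \cite{Te}. For $\gamma>0$ and general $p$, Abdellaoui, Felli and Peral \cite{AFP} showed that there is only one radial solution up to scaling. The classification was completed by the following theorem of Oliva, Sciunzi and Vaira \cite{OSV}, of which we give a new proof.

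\begin{theorem}\label{main}
Let $1<p<N$ and $0<\gamma<\gamma_p$. Every solution of \eqref{pb} has the form $u=u(|x|)$, with $u'(r)<0$ for all $r>0$.
\end{theorem}

The proof in \cite{OSV} is by moving planes. It rests on Xiang's sharp estimates at the origin and at infinity \cite{X1,X2}, on a lower bound for $|\n u|$ obtained by rescaling, on strong comparison principles, on properties of the critical set of $u$, and on weighted Hardy and Poincar\'e inequalities. It treats $p<2$ and $p>2$ separately. The later extensions to Hardy--Sobolev nonlinearities \cite{Le} and to systems \cite{BELS} follow the same scheme.

None of these tools is used here. We fix a hyperplane that misses the origin and, for $h>0$, we write down a rearrangement $v$ of $u$ which differs from $u$ by $O(h)$. It has the same $L^{p^*}$ norm as $u$, and its Dirichlet integral is not larger. Testing the equation with $v-u$ shows that the Hardy term, suitably truncated, can grow only by $o(h)$. On the other hand, it grows by at least a multiple of $h$ unless $u$ lies below its reflection in the half-space not containing the origin. Thus the reflection inequality is proved for each hyperplane directly. Besides the inequalities of Hardy and Sobolev, the only result we quote is interior $C^1$ regularity.

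The idea of deducing the symmetry of a solution from its first variation along a family of rearrangements is due to Brock \cite{B1,B2}, who used continuous Steiner symmetrization. A constant-speed version, with an energy gain of order $h$, appears in the work of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. Recently Yang \cite{Y} and Xu and Yang \cite{XY} applied Brock's method to singular solutions of $p$-Laplace equations without potential; in \cite{XY}, as here, the high level sets are kept fixed. Our contribution is to replace the continuous symmetrization by three formulas involving only maxima and minima, whose properties all follow from a telescoping identity. These formulas imitate one pass of the bubble sort algorithm, and each exchange in them is the two-point exchange familiar from polarization \cite{BS}.

\subsection{Notations}
Points of $\R$ are written as $x=(s,z)\in\mathbb R\times\mathbb R^{N-1}$, and we abbreviate $u(s,z)$ to $u(s)$ when $z$ is fixed. We set $a\vee b:=\max\{a,b\}$, $a\wedge b:=\min\{a,b\}$ and $a^+:=a\vee0$. The norm of $L^q(\R)$ is $\|\cdot\|_q$, and $B_\rho$ is the ball of radius $\rho$ about the origin. The letter $C$ stands for positive constants that need not be the same at each occurrence.

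\section{Preliminaries and known results}

The inequalities of Hardy and Sobolev state that
\begin{equation}\label{hs}
\gamma_p\intR\frac{|\varphi|^p}{|x|^p}\le\|\n\varphi\|_p^p,\qquad \|\varphi\|_{p^*}\le C\|\n\varphi\|_p\qquad\mbox{for all }\varphi\in\D.
\end{equation}
By \eqref{hs} and density, a weak solution of \eqref{pb} satisfies
\begin{equation}\label{weak}
\intR|\n u|^{p-2}\n u\cdot\n\varphi=\intR\left(\frac{\gamma}{|x|^p}u^{p-1}+u^{p^*-1}\right)\varphi\qquad\mbox{for all }\varphi\in\D.
\end{equation}
We also recall the interior regularity theorem for the $p$-Laplacian.

\begin{theorem}[\cite{Di,T}]\label{reg}
Let $\Omega\subset\R$ be open and $g\in L^\infty_{loc}(\Omega)$. Every locally bounded weak solution $u\in W^{1,p}_{loc}(\Omega)$ of $-\Delta_pu=g$ belongs to $C^1(\Omega)$.
\end{theorem}

The next fact is well known. We include the usual De Giorgi iteration to make clear that no asymptotic analysis is behind it.

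\begin{lemma}\label{bounded}
A solution $u$ of \eqref{pb} is bounded in $\R\setminus B_\rho$ for every $\rho>0$, and $u\in C^1(\R\setminus\{0\})$.
\end{lemma}

\begin{proof}
For $K\ge1$ and $j=0,1,2,\dots$ let
$$k_j=(2-2^{-j})K,\quad\rho_j=(1-2^{-j-1})\rho,\quad A_j=\{|x|>\rho_j,\ u>k_j\},\quad y_j=\int_{A_j}u^{p^*}.$$
Let $\phi=(u-k_j)^+$, and let $0\le\eta\le1$ be a Lipschitz function with $\eta=0$ in $B_{\rho_j}$, $\eta=1$ outside $B_{\rho_{j+1}}$ and $|\n\eta|\le2^{j+2}/\rho$. Take $\varphi=\eta^p\phi$ in \eqref{weak} and apply Young's inequality. Since $u>1$ and $|x|>\rho/2$ in $A_j$, we get
$$\|\n(\eta\phi)\|_p^p\le C\int_{A_j}\Big(\big(|\n\eta|^p+|x|^{-p}\big)u^p+u^{p^*}\Big)\le C2^{jp}y_j,$$
with $C$ independent of $j$ and $K$. In $A_{j+1}$ we have $u\le2^{j+2}\eta\phi$, so Sobolev's inequality gives
$$y_{j+1}\le Cb^jy_j^{1+\varepsilon},\qquad b:=4^{p^*},\quad\varepsilon:=\frac{p^*}{p}-1>0.$$
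Choose $K$ so large that $Cy_0^\varepsilon\le b^{-1/\varepsilon}$. By induction $y_j\le b^{-j/\varepsilon}y_0\to0$, hence $u\le2K$ outside $B_\rho$. Theorem \ref{reg} now gives the second assertion.
\end{proof}

\section{Rearrangement estimates}

In this section $u$ need not solve any equation. We work with a representative of $u$ which, for almost every $z$, is locally absolutely continuous in $s$.

\begin{lemma}\label{sort}
Let $u\in\D$ be nonnegative, with $u\le M$ in $\{s\le0\}$. For every $h>0$ there is a nonnegative $v\in\D$ such that:
\begin{enumerate}
\item[(i)] $\|\n v\|_p\le\|\n u\|_p$ and $\|v\|_{p^*}=\|u\|_{p^*}$;
\item[(ii)] $\|v-u\|_p\le2h\|\n u\|_p$;
\item[(iii)] $v\ge u$ in $\{s>0\}$, and $u\vee v\le M$ wherever $v\ne u$;
\item[(iv)] for almost every $z$, we have $\int_{-r}^r(v^p-u^p)\,ds\ge0$ for all $r>0$, and
$$\int_{-r}^r(v^p-u^p)\,ds\ge\int_r^{r+h}\big(u^p(-s)-u^p(s-h)\big)^+ds\qquad\mbox{for all }r\ge h/2.$$
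\end{enumerate}
\end{lemma}

\begin{proof}
We first define an auxiliary function $m$ in $\{s\ge0\}$, which acts as a running minimum. In the slab $\{0\le s\le h\}$ we put
\begin{equation}\label{start}
m(s):=\begin{cases}u(-s)\vee u(s-h)&\mbox{if }0\le s\le h/2,\\ u(-s)\wedge u(s-h)&\mbox{if }h/2\le s\le h.\end{cases}
\end{equation}
We then extend $m$ recursively and define $v$ by setting, for $s\ge0$,
\begin{equation}\label{pass}
\begin{aligned}
v(s)&:=m(s)\vee u(s),\\
v(-s)&:=\big(m(s)\wedge u(s)\big)\vee u(-s-h),\\
m(s+h)&:=\big(m(s)\wedge u(s)\big)\wedge u(-s-h).
\end{aligned}
\end{equation}
These definitions agree where they overlap. Indeed, both lines of \eqref{start} give $m(h/2)=u(-h/2)$. Moreover $m(0)=u(0)\vee u(-h)$, so the first two lines of \eqref{pass} both give $v(0)=m(0)$, and the third gives $m(h)=u(0)\wedge u(-h)$, as \eqref{start} does. Thus $m$ and $v$ are made of maxima and minima of Sobolev functions, glued with equal traces along hyperplanes. Hence they are of class $W^{1,p}$ on bounded subsets of their domains. We also read off from \eqref{start} and \eqref{pass} that
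\begin{equation}\label{m}
0\le m\le M,\qquad\mbox{and}\qquad m(s)\le u(-s)\wedge u(s-h)\quad\mbox{for }s\ge h/2.
\end{equation}

For a nonnegative Sobolev function $w$, let $e_w$ denote one of the densities $w^p$, $w^{p^*}$ or $|\n w|^p$, where $\n$ is the full gradient in $(s,z)$. In all three cases $e_{a\vee b}+e_{a\wedge b}=e_a+e_b$ almost everywhere. Applying this once to \eqref{start} and twice to \eqref{pass}, we find
\begin{align*}
e_m(s)+e_m(h-s)&=e_u(-s)+e_u(s-h)&&\mbox{for a.e. }s\in(0,h/2),\\
e_v(s)+e_v(-s)+e_m(s+h)&=e_m(s)+e_u(s)+e_u(-s-h)&&\mbox{for a.e. }s>0.
\end{align*}
The first identity gives
\begin{equation}\label{slab}
\int_0^he_m\,ds=\int_{-h}^0e_u\,ds.
\end{equation}
When the second one is integrated over $(0,r)$, the terms in $m$ telescope. Using \eqref{slab} we obtain, for almost every $z$ and all $r>0$,
\begin{equation}\label{key}
\int_{-r}^re_v\,ds+\int_r^{r+h}e_m\,ds=\int_{-r-h}^re_u\,ds.
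\end{equation}
We can now check the four properties.

\smallskip
(i) Let $r\to\infty$ in \eqref{key} and integrate in $z$. For the gradients we simply discard the term in $m$. For the power $p^*$ this term tends to zero, because $m(s)\le u(-s)$ by \eqref{m}.

\smallskip
(ii) For $s\ge0$, formulas \eqref{pass} give
$$u(s)\le v(s)\le u(s)\vee m(s),\qquad u(-s-h)\le v(-s)\le u(-s-h)\vee\big(m(s)\wedge u(s)\big).$$
Use \eqref{m} if $s\ge h/2$, and use \eqref{start} and $2s\le h$ otherwise. It follows that, for every $t\in\mathbb R$, the value $v(t)$ lies between the minimum and the maximum of $u$ on $[t-h,t+h]$. Therefore
$$|v(t)-u(t)|\le\int_{-h}^h|\partial_su(t+\tau)|\,d\tau,$$
and Minkowski's inequality gives (ii). In particular $v-u\in W^{1,p}(\R)$, so that $v\in\D$.

\smallskip
(iii) In $\{s>0\}$ either $v=u$ or $u<v=m\le M$. In $\{s\le0\}$ both $u$ and $v$ are at most $M$.

\smallskip
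(iv) Let $g(s):=u^p(-s)-m^p(s)$. For the power $p$, identities \eqref{key} and \eqref{slab} read
$$\int_{-r}^r(v^p-u^p)\,ds=\int_r^{r+h}g\,ds,\qquad\int_0^hg\,ds=0.$$
By \eqref{m} we have $g(s)\ge\big(u^p(-s)-u^p(s-h)\big)^+$ for $s\ge h/2$, which settles the case $r\ge h/2$. By \eqref{start} we have $g\le0$ in $(0,h/2)$, so for $r<h/2$ we get $\int_r^{r+h}g=\int_h^{r+h}g-\int_0^rg\ge0$.
\end{proof}

\begin{remark}
The following picture, not used in the proofs, may help. Suppose that on some line a superlevel set of $u$ is an interval $(a,b)$. Passing from $u$ to $v$ shifts this interval to the right by $h$ if $a+b\le-h$, and leaves it in place if $a+b\ge0$.
\end{remark}

\section{Proof of the symmetry result}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a hyperplane that does not contain the origin. For Steps 1 and 2 we make a rigid change of coordinates, after which the hyperplane is $\{s=0\}$ and the pole of the potential is $P=(\ell,0)$ with $\ell>0$. The potential is then $V(x):=\gamma|x-P|^{-p}$. We also use its even truncation
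$$V_0(s,z):=V(-|s|,z)=\gamma\big((|s|+\ell)^2+|z|^2\big)^{-p/2},$$
which satisfies
\begin{equation}\label{V0}
V_0=V\quad\mbox{in }\{s\le0\},\qquad V_0\le V\wedge\gamma\ell^{-p}\quad\mbox{in }\R.
\end{equation}
By Lemma \ref{bounded}, $M:=\sup_{\{s\le0\}}u$ is finite. For $h>0$ let $v=v_h$ be given by Lemma \ref{sort}, and set
$$G(h):=\intR V_0\,(v^p-u^p).$$
By \eqref{hs}, \eqref{V0} and (i), the integrals of $V_0u^p$ and $V_0v^p$ are bounded independently of $h$. No constant below depends on $h$.

\medskip
\noindent{\bf Step 1:} $G(h)\le Ch^\theta$, where $\theta:=\min\{2,p\}>1$.

\smallskip
We test the equation with $v-u$. By H\"older's inequality and (i),
$$\intR\big(Vu^{p-1}+u^{p^*-1}\big)(v-u)=\intR|\n u|^{p-2}\n u\cdot\n v-\intR|\n u|^p\le0.$$
By \eqref{V0} and (iii) we have $(V-V_0)(v-u)\ge0$. Hence
$$\intR f(x,u)(v-u)\le0,\qquad\mbox{where }f(x,t):=V_0(x)\,t^{p-1}+t^{p^*-1}.$$
Since $\|v\|_{p^*}=\|u\|_{p^*}$ and $f$ is increasing in $t$, it follows that
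\begin{equation}\label{G}
\frac{G(h)}{p}=\intR\int_{u}^{v}f(x,t)\,dt\,dx\le\intR f(x,v)(v-u)\le\intR\big(f(x,v)-f(x,u)\big)(v-u).
\end{equation}
To estimate the last integral, put
$$w:=u\vee v,\qquad\delta:=\frac{|v-u|}{w}\in[0,1],\qquad\omega:=V_0w^p+w^{p^*}.$$
For $\sigma>0$ we have $|v^\sigma-u^\sigma|=w^\sigma\big(1-(1-\delta)^\sigma\big)\le(1\vee\sigma)\,w^\sigma\delta$. So the last integrand in \eqref{G} is at most $C\omega\delta^2\le C\omega\delta^\theta$. We know that $\intR\omega\le C$, and by \eqref{V0} and (iii),
$$\omega\delta^p=\big(V_0+w^{p^*-p}\big)|v-u|^p\le\big(\gamma\ell^{-p}+M^{p^*-p}\big)|v-u|^p.$$
H\"older's inequality and (ii) now give
$$G(h)\le C\intR\omega\delta^\theta\le C\left(\intR\omega\right)^{1-\frac\theta p}\left(\intR\omega\delta^p\right)^{\frac\theta p}\le C\|v-u\|_p^\theta\le Ch^\theta.$$

\medskip
\noindent{\bf Step 2:} $u(-r,z)\le u(r,z)$ whenever $r>0$ and $(r,z)\ne P$.

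\smallskip
Since $\gamma>0$, the function $k(r,z):=-\partial_rV_0(r,z)$ is positive for $r>0$. Moreover $V_0(s,z)=\int_{|s|}^\infty k(r,z)\,dr$, so Fubini's theorem gives
$$\frac{G(h)}{h}=\int_{\mathbb R^{N-1}}\int_0^\infty k(r,z)\left[\frac1h\int_{-r}^r(v^p-u^p)\,ds\right]dr\,dz.$$
By (iv) the bracket is nonnegative. By (iv) and the continuity of $u$ in $s$, its lower limit as $h\to0$ along a sequence is at least $\big(u^p(-r,z)-u^p(r,z)\big)^+$ for almost every $(r,z)$. Fatou's lemma and Step 1 yield
$$\int_{\mathbb R^{N-1}}\int_0^\infty k(r,z)\big(u^p(-r,z)-u^p(r,z)\big)^+dr\,dz\le0.$$
As $k>0$ and $u$ is continuous away from $P$, the claim follows.

\medskip
\noindent{\bf Step 3:} Conclusion.

\smallskip
We return to the original coordinates. Let $|x|>|y|>0$. The hyperplane bisecting the segment from $x$ to $y$ misses the origin, and $y$ is on the same side of it as the origin. Step 2 therefore gives $u(x)\le u(y)$. By continuity the same holds when $|x|=|y|$, so $u=u(r)$ is radial and $u'\le0$. The equation then becomes
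$$\big(r^{N-1}|u'|^{p-1}\big)'=r^{N-1}\big(\gamma r^{-p}u^{p-1}+u^{p^*-1}\big)>0\qquad\mbox{in }(0,\infty).$$
Thus the continuous function $r^{N-1}|u'|^{p-1}$ is nonnegative and strictly increasing. It is therefore positive, which means that $u'(r)<0$ for every $r>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} B. Abdellaoui, V. Felli, I. Peral, \emph{Existence and nonexistence results for quasilinear elliptic equations involving the $p$-Laplacian}, Boll. Unione Mat. Ital. Sez. B (8) 9 (2006), 445--484.

\bibitem{BELS} L. Baldelli, F. Esposito, R. L\'opez-Soriano, B. Sciunzi, \emph{Radial symmetry of positive solutions to quasilinear Hardy--Sobolev doubly critical systems}, arXiv:2511.06071.

\bibitem{B1} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. 172 (1995), 25--48.

\bibitem{B2} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

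\bibitem{BS} F. Brock, A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. 218 (2019), 889--977.

\bibitem{DMMS} L. Damascelli, S. Merch\'an, L. Montoro, B. Sciunzi, \emph{Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R$}, Adv. Math. 265 (2014), 313--335.

\bibitem{Di} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

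\bibitem{Le} P. Le, \emph{On $p$-Laplace equations with a critical Hardy--Sobolev exponent and a Hardy potential}, arXiv:2408.15574.

\bibitem{OSV} F. Oliva, B. Sciunzi, G. Vaira, \emph{Radial symmetry for a quasilinear elliptic equation with a critical Sobolev growth and Hardy potential}, J. Math. Pures Appl. 140 (2020), 89--109.

\bibitem{S} B. Sciunzi, \emph{Classification of positive $\D$-solutions to the critical $p$-Laplace equation in $\R$}, Adv. Math. 291 (2016), 12--23.

\bibitem{Te} S. Terracini, \emph{On positive entire solutions to a class of equations with a singular coefficient and critical exponent}, Adv. Differential Equations 1 (1996), 241--264.

\bibitem{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{V} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations 260 (2016), 149--161.

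\bibitem{X1} C.-L. Xiang, \emph{Asymptotic behaviors of solutions to quasilinear elliptic equations with critical Sobolev growth and Hardy potential}, J. Differential Equations 259 (2015), 3929--3954.

\bibitem{X2} C.-L. Xiang, \emph{Gradient estimates for solutions to quasilinear elliptic equations with critical Sobolev growth and Hardy potential}, Acta Math. Sci. Ser. B 37 (2017), 58--68.

\bibitem{XY} M. Xu, H. Yang, \emph{Isolated singularities of weak solutions to the quasilinear Lane--Emden equation}, arXiv:2611.30803.

\bibitem{Y} H. Yang, \emph{Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities}, arXiv:2611.09440.

\end{thebibliography}

\end{document}
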